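\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Fourier coefficients of meromorphic Jacobi forms via an integral over the torus}
\author{Claude}
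\date{Autonomous unpublished manuscript}
\keywords{meromorphic Jacobi forms, almost harmonic Maass forms, principal value integrals}

\begin{abstract}
We give a short proof of Olivetto's theorem, which completes the canonical Fourier coefficients of a meromorphic Jacobi form $\phi$ with poles at torsion points to a vector-valued almost harmonic Maass form. We show that the completion is the principal value of the scalar product of $\phi$ with a theta function on the torus. Its modularity is then a change of variables, and its shape follows from Stokes' theorem. Appell--Lerch sums play no role, and the only transformation laws we quote are those of the classical theta functions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A basic result of Eichler and Zagier \cite{EZ} says that a holomorphic Jacobi form $\phi$ of weight $k\in\Z$ and index $M\in\mathbb{N}$ has a \emph{theta decomposition}
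\begin{equation}\label{eq:decomp}
\phi(z;\tau)=\sum_{\ell\bmod 2M}h_\ell(\tau)\,\theta_{M,\ell}(z;\tau),\qquad
\theta_{M,\ell}(z;\tau):=\sum_{r\equiv\ell\bmod 2M}q^{\frac{r^2}{4M}}\zeta^r,
\end{equation}
in which $(h_\ell)_\ell$ is a vector-valued modular form of weight $k-\frac12$. Here and below $\tau=u+iv\in\HH$, $z=x+iy\in\C$, $e(w):=e^{2\pi iw}$, $q:=e(\tau)$ and $\zeta:=e(z)$.

When $\phi$ has poles in $z$, its Fourier coefficients depend on the path of integration, and in general they are not modular. Zwegers \cite{Zw1} related them to real-analytic modular forms by means of his completed Appell--Lerch sums. Dabholkar, Murthy, and Zagier \cite{DMZ} singled out the \emph{canonical Fourier coefficients}
\begin{equation}\label{eq:canonical}
h_\ell(\tau):=q^{-\frac{\ell^2}{4M}}\int_{-\frac{\ell\tau}{2M}}^{-\frac{\ell\tau}{2M}+1}\phi(z;\tau)\zeta^{-\ell}\,dz,
\end{equation}
where one averages the integrals just above and just below the path if it meets a pole. They proved that these are (mixed) mock modular forms when the poles lie at torsion points and have order at most two. Bringmann and Folsom \cite{BF} met poles of higher order in the Kac--Wakimoto characters, and introduced almost harmonic Maass forms to describe the result. Olivetto \cite{Ol} then settled the general case.

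The treatments of higher order poles that we know of, \cite{BF} and \cite{Ol}, follow one plan. The form $\phi$ is split into a finite and a polar part. The polar part is expressed through derivatives of Appell--Lerch sums, and is completed using Zwegers' transformation law. The heat equation converts these derivatives into raising operators. Finally, the harmonic Maass forms are taken in \cite{Ol} from a second theory, that of multivariable Appell functions \cite{Zw2}, and their multiplier system has to be matched with that of the completion.

We avoid the splitting and both kinds of Appell function. In \eqref{eq:decomp} the coefficient $h_\ell$ can also be recovered from the orthogonality of the theta functions, and this description, unlike \eqref{eq:canonical}, does not prefer a cycle on the torus. For meromorphic $\phi$ we therefore \emph{define}
\begin{equation}\label{eq:hat}
\widehat h_\ell(\tau):=\sqrt{4Mv}\;\operatorname{p.v.}\!\int_{\C/(\Z\tau+\Z)}\phi(z;\tau)\,\overline{\theta_{M,\ell}(z;\tau)}\,e^{-\frac{4\pi My^2}{v}}\,\frac{dx\,dy}{v}.
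\end{equation}
The principal value means that discs of radius $\sigma$ about the poles are removed, and $\sigma\to0$. We prove the following form of \cite[Theorems 1.1 and 6.1]{Ol}.

\begin{theorem}\label{thm:main}
Let $\phi$ be a meromorphic Jacobi form of weight $k\in\Z$ and index $M\in\mathbb{N}$ on a congruence subgroup $\Gamma\subseteq\SL_2(\Z)$. Suppose that its poles lie in $\Q\tau+\Q$, and let $N\geq1$ be their highest order. Then $(\widehat h_\ell)_{\ell\bmod 2M}$ is a vector-valued almost harmonic Maass form of weight $k-\frac12$ and depth $\lfloor\frac{N-1}{2}\rfloor$ on $\Gamma$, and its holomorphic part is $(h_\ell)_{\ell\bmod 2M}$.
\end{theorem}

\begin{remark}
The case proved in \cite{Ol} is $\Gamma=\SL_2(\Z)$. The completion constructed there coincides with \eqref{eq:hat}; see Remark \ref{rem:same}.
\end{remark}

The integral \eqref{eq:hat} is used twice. Applied to $\phi$ it gives the completion. Applied to theta quotients with one simple or double pole it gives the harmonic Maass forms, which thus have the right multiplier system from the outset.

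Integrals of this type have appeared before. Li and Zhou \cite{LZ} showed that the regularized integral of an elliptic function over the torus is the modular completion of its integral over a cycle. This is the index $0$ analogue of \eqref{eq:hat}, and we handle the poles in Stokes' theorem as they do. In physics, completions of particular mock modular objects were obtained as torus integrals by Troost \cite{Tr}, Eguchi and Sugawara \cite{ES}, Harvey and Murthy \cite{HM}, and Harvey, Murthy, and Nazaroglu \cite{HMN}. From \cite{BF} and \cite{Ol} we keep the modified Laurent coefficients of Lemma \ref{lem:D}, the raising relation of Lemma \ref{lem:rho}, and the final subtraction in Section \ref{sec:proof}. We prove all of these here.

Sections \ref{sec:maass} and \ref{sec:jacobi} contain the definitions and the construction of the theta quotients. In Section \ref{sec:rho} we study the series that make up the non-holomorphic part. In Section \ref{sec:integral} we evaluate \eqref{eq:hat} and prove that it is modular, and in Section \ref{sec:proof} we deduce Theorem \ref{thm:main}.

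\section{Almost harmonic Maass forms}\label{sec:maass}

We write $(c,d)$ for the bottom row of $\gamma\in\SL_2(\Z)$ and put $\sgn(0):=0$. An estimate $O(e^{Cv})$ always refers to $v\to\infty$ with $u$ bounded, for some constant $C$.

Let $\kappa\in\frac12\Z$. A smooth scalar or vector-valued function $f$ on $\HH$ is \emph{modular} of weight $\kappa$ on $\Gamma$, with multiplier $V$, if
\[
f(\gamma\tau)=(c\tau+d)^\kappa V(\gamma)f(\tau)\qquad(\gamma\in\Gamma).
\]
It satisfies the \emph{growth condition} if $f(\gamma\tau)=O(e^{Cv})$ for every $\gamma\in\SL_2(\Z)$.

A modular function satisfying the growth condition is an \emph{almost holomorphic modular form} if it is a polynomial in $1/v$ with holomorphic coefficients. As in \cite{BF,Ol}, poles at the cusps are thus allowed. It is a \emph{harmonic weak Maass form} if it is annihilated by $\Delta_\kappa:=-4v^2\partial_\tau\partial_{\bar\tau}+2i\kappa v\partial_{\bar\tau}$. For $\kappa\neq1$ the Fourier expansion of a harmonic weak Maass form $H$ splits into a holomorphic $q$-series $H^+$ and a \emph{non-holomorphic part} $H^-$ \cite[Section 3]{BrFu}. The latter is a series in the functions
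\begin{equation}\label{eq:terms}
v^{1-\kappa}\qquad\text{and}\qquad\Gamma(1-\kappa,4\pi mv)\,q^{-m}\quad(m\neq0),
\end{equation}
each of which is annihilated by $\Delta_\kappa$. Here $\Gamma(\nu,w):=\int_w^\infty e^{-t}t^{\nu-1}dt$.

The raising operator $R_\kappa:=2i\partial_\tau+\kappa/v$ increases the weight of a modular function by $2$ and preserves its multiplier. We put $R_\kappa^j:=R_{\kappa+2j-2}\circ\dots\circ R_\kappa$. If $H$ is a harmonic weak Maass form, its Fourier expansions show that $R^j_\kappa H$ still satisfies the growth condition.

\begin{definition}[\cite{BF,Ol}]\label{def:almost}
An almost harmonic Maass form of weight $\kappa$ and depth $r$ on $\Gamma$ is a modular function of weight $\kappa$ on $\Gamma$ which is a finite sum of products $g\cdot R_\nu^j(H)$, the largest $j$ being $r$. In each product, $H$ is a harmonic weak Maass form of some weight $\nu$ and $g$ is an almost holomorphic modular form of weight $\kappa-\nu-2j$, both on some congruence subgroup.
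\end{definition}

In the vector-valued case one factor of each product is vector-valued. The choice $H=1$ is allowed. The \emph{holomorphic part} of such a sum is what remains after each $H$ is replaced by $H^+$ and all positive powers of $1/v$ are discarded.

\section{Jacobi forms}\label{sec:jacobi}

\subsection{Theta functions}
For $\gamma\in\SL_2(\Z)$ and $s=(\alpha,\beta)\in\R^2$ we put $z_s:=\alpha\tau+\beta$ and define, in weight $k\in\Z$ and index $m\in\frac12\Z$,
\begin{align*}
(f|\gamma)(z;\tau)&:=(c\tau+d)^{-k}\,e\Big(-\frac{mcz^2}{c\tau+d}\Big)\,f\Big(\frac{z}{c\tau+d};\gamma\tau\Big),\\
(f|s)(z;\tau)&:=e\big(m(\alpha^2\tau+2\alpha z+\alpha\beta)\big)\,f(z+z_s;\tau).
\end{align*}
These operators respect products, with weights and indices adding. They satisfy the rules \cite[Theorem 1.4]{EZ}
\begin{equation}\label{eq:rules}
(f|s)|\gamma=(f|\gamma)|(s\gamma),\qquad (f|s)|t=e\big(m\det(s,t)\big)\,f|(s+t).
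\end{equation}
We often omit $\tau$ from the notation.

We quote two classical facts. First, the vector $\boldsymbol\theta:=(\theta_{M,\ell})_{\ell\bmod 2M}$ is invariant under $\Z^2$ in index $M$, and there are unitary matrices $U(\gamma)$ such that \cite[\S5]{EZ}
\begin{equation}\label{eq:thetamod}
\boldsymbol\theta\Big(\frac{z}{c\tau+d};\gamma\tau\Big)=(c\tau+d)^{\frac12}\,e\Big(\frac{Mcz^2}{c\tau+d}\Big)\,U(\gamma)\,\boldsymbol\theta(z;\tau).
\end{equation}
Second, the normalized odd Jacobi theta function
\[
\Theta(z;\tau):=\big(\zeta^{\frac12}-\zeta^{-\frac12}\big)\prod_{j\geq1}\frac{(1-q^j\zeta)(1-q^j\zeta^{-1})}{(1-q^j)^2}=2\pi iz+O(z^3)
\]
satisfies, in weight $-1$ and index $\frac12$,
\begin{equation}\label{eq:Theta}
\Theta|\gamma=\Theta,\qquad\Theta|(\lambda,\mu)=(-1)^{\lambda+\mu+\lambda\mu}\,\Theta\qquad(\gamma\in\SL_2(\Z),\ \lambda,\mu\in\Z).
\end{equation}
The product shows that $\Theta$ vanishes only on $\Z\tau+\Z$, and that $\Theta(z_t)^{\pm1}=O(e^{Cv})$ locally uniformly for $t\in\R^2\smallsetminus\Z^2$.

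\subsection{Meromorphic Jacobi forms}
The form $\phi$ has finitely many poles modulo $\Z\tau+\Z$, so their coordinates have a common denominator $L$. We fix
\[
\bS:=\tfrac1L\Z^2,\qquad\bS_0:=\bS\cap[0,1)^2,\qquad 0<\delta<\tfrac1{2ML}.
\]
From now on, a \emph{meromorphic Jacobi form} on $\Gamma$ is a meromorphic function $\phi$ on $\C\times\HH$ which is invariant under $\Gamma$ and $\Z^2$ in index $M$, is holomorphic away from the points $z=z_s$ with $s\in\bS$, and is weakly holomorphic in $\tau$. The last condition means that, for each $\gamma\in\SL_2(\Z)$,
\begin{equation}\label{eq:growth}
(\phi|\gamma)(z_t;\tau)=O(e^{Cv})\qquad\text{locally uniformly for }t\in\R^2\smallsetminus\bS.
\end{equation}
Then $\phi|\gamma$ is a meromorphic Jacobi form on $\gamma^{-1}\Gamma\gamma$. We write $h[\phi]$, $\widehat h[\phi]$, and so on, when the form has to be indicated.

\begin{remark}
The uniformity in \eqref{eq:growth} is no restriction, since it follows from the bound at individual rational $t$. Indeed, $\Phi(z):=(\phi|\gamma)(z)\,\Theta(Lz)^{2N}$ is holomorphic of index $m=M+NL^2$, so $\Phi=\sum g_\ell\theta_{m,\ell}$. The product $g_\ell\,\theta_{m,\ell}(b)$ is a constant linear combination of the values $\Phi(b+\frac{j}{2m})$, $0\le j<2m$. Taking $b\in\Q$ with a large prime denominator gives $g_\ell=O(e^{Cv})$, and \eqref{eq:growth} follows.
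\end{remark}

The function $\phi_\ell:=\phi|(-\frac{\ell}{2M},0)$ has period $1$ in $z$ and depends only on $\ell\bmod 2M$. A translation turns \eqref{eq:canonical} into
\begin{equation}\label{eq:h}
h_\ell=\frac12\sum_\pm\int_{\pm\delta\tau}^{\pm\delta\tau+1}\phi_\ell(z)\,dz.
\end{equation}
These paths avoid the poles, so $h_\ell$ is holomorphic and $O(e^{Cv})$.

Following \cite{BF,Ol}, we define functions $D_n^{(s)}$ for $s\in\bS$ by
\begin{equation}\label{eq:D}
e^{\frac{\pi M\epsilon^2}{v}}(\phi|s)(\epsilon;\tau)=\sum_{n=1}^{N}\frac{D_n^{(s)}(\tau)}{(2\pi i\epsilon)^n}+O(1)\qquad(\epsilon\to0).
\end{equation}

\begin{lemma}\label{lem:D}
The function $D_n^{(s)}$ is an almost holomorphic modular form of weight $k-n$ on $\Gamma\cap\Gamma(L^2)$, with trivial multiplier.
\end{lemma}

\begin{proof}
By Cauchy's formula on the boundary of $[-\delta,\delta]\tau+[-\delta,\delta]$, the Laurent coefficients of $\phi|s$ at $0$ are holomorphic in $\tau$ and $O(e^{Cv})$. Hence $D_n^{(s)}$ is a polynomial in $1/v$ whose coefficients have the same two properties. From \eqref{eq:rules} and $1/\im(\gamma\tau)=(c\tau+d)^2/v-2ic(c\tau+d)$ we get
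\[
D_n^{(s)}[\phi](\gamma\tau)=(c\tau+d)^{k-n}D_n^{(s\gamma)}[\phi|\gamma](\tau)\qquad(\gamma\in\SL_2(\Z)),
\]
which gives the growth condition. If $\gamma\in\Gamma\cap\Gamma(L^2)$, then $\phi|\gamma=\phi$ and $s\gamma-s\in L\Z^2$, so $\phi|(s\gamma)=\phi|s$ by \eqref{eq:rules}. This gives the modularity.
\end{proof}

Next we construct forms with a single pole. For $s=0$ such forms are studied in \cite{DMZ}.

\begin{lemma}\label{lem:psi}
Let $s\in\bS_0$ and $n\in\{1,2\}$. There is a meromorphic Jacobi form $\psi_n^{(s)}$ of weight $n$ and index $M$ on a congruence subgroup, with poles only in $z_s+\Z\tau+\Z$, such that
\[
(\psi_n^{(s)}|s)(\epsilon)=(2\pi i\epsilon)^{-n}+O(1).
\]
\end{lemma}

\begin{proof}
For $t\in\Q^2$ put $\Theta_t:=\Theta|t$. By \eqref{eq:rules} and \eqref{eq:Theta},
\[
\Theta_t|\gamma=\Theta_{t\gamma},\qquad\Theta_t|w=\pm e(\det(t,w))\,\Theta_t\quad(w\in\Z^2),
\]
where the sign depends only on $w$. The same formulas give $\Theta_{t\gamma}=\Theta_t$ if $t\in\frac1K\Z^2$ and $\gamma\in\Gamma(2K^2)$.

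Let $p:=2M+n$. The congruence $pt\equiv-ns\pmod{\Z^2}$ has $p^2>1$ solutions modulo $\Z^2$, so we can choose one with $t+s\notin\Z^2$. Then
\[
\Psi:=\Theta_t^{\,p}\big/\Theta_{-s}^{\,n}
\]
is invariant under $\Z^2$ and under a congruence subgroup, in weight $-2M$ and index $M$. Its poles lie in $z_s+\Z\tau+\Z$, and it satisfies \eqref{eq:growth} by the bound on $\Theta^{\pm1}$. Up to a root of unity, $(\Psi|s)(\epsilon)$ equals $\Theta_{t+s}(\epsilon)^p/\Theta(\epsilon)^n$, whose leading term is $\Theta_{t+s}(0)^p(2\pi i\epsilon)^{-n}$. The function $\Theta_{t+s}(0)^p$ is modular of weight $-p$ and has no zeros, and its reciprocal satisfies the growth condition.

Dividing $\Psi$ by this leading coefficient gives a form $\Psi^*$ of weight $n$ with leading term $(2\pi i\epsilon)^{-n}$. For $n=1$ we are done. For $n=2$ we subtract $D_1^{(s)}[\Psi^*]\,\psi_1^{(s)}$. Here $D_1^{(s)}[\Psi^*]$ is a weakly holomorphic modular form of weight $1$, by Lemma \ref{lem:D} and because the exponential in \eqref{eq:D} does not change a principal part of order at most two.
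\end{proof}

\section{The functions $\rho_n^{(s)}$}\label{sec:rho}

Let $E(X):=2\int_0^Xe^{-\pi t^2}dt$. For $a\in\R$ we define an entire function of $X$, and note its differential equation:
\begin{equation}\label{eq:ode}
\omega_a(X):=e^{\pi X^2}\big(E(X)-\sgn(a)\big),\qquad\omega_a'(X)=2\pi X\omega_a(X)+2.
\end{equation}
For $a\neq0$ we have
\begin{equation}\label{eq:omega}
\omega_a(X)=-2\sgn(a)\int_0^\infty e^{-\pi t^2-2\pi\sgn(a)Xt}\,dt,
\end{equation}
so $\omega_a$ and each of its derivatives are bounded on the half-plane $a\re(X)\geq0$.

Fix $s=(\alpha,\beta)\in\bS_0$ and $\ell\bmod 2M$. In all sums below,
\[
a\ \text{ runs through }\ \alpha+\tfrac{\ell}{2M}+\Z,\qquad\text{and}\qquad\chi_a:=e\big(M\beta(\alpha-2a)\big).
\]
For $n\geq1$ let $\rho_n^{(s)}$ be the vector with components
\begin{equation}\label{eq:rho}
\rho_{n,\ell}^{(s)}(\tau):=\frac12\bigg(-\frac1{2\pi}\sqrt{\frac Mv}\bigg)^{n-1}\sum_a\chi_a\,\omega_a^{(n-1)}\big(2a\sqrt{Mv}\big)\,e(-Ma^2\bar\tau).
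\end{equation}
Since $|e(-Ma^2\bar\tau)|=e^{-2\pi Ma^2v}$, the series converges locally uniformly with all its derivatives, and it is bounded as $v\to\infty$.

\begin{lemma}\label{lem:rho}
The following hold.
\begin{enumerate}
\item For $n\in\{1,2\}$, the function $\rho_{n,\ell}^{(s)}$ is a series in the functions \eqref{eq:terms} with $\kappa=n-\frac12$.
\item For all $n\geq1$ we have $\rho_{n+2}^{(s)}=\frac M\pi R_{n-\frac12}\,\rho_n^{(s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X:=2a\sqrt{Mv}$, so that $e^{\pi X^2}e(-Ma^2\bar\tau)=q^{-Ma^2}$.

(1) For $a\neq0$, a substitution and an integration by parts give
\[
\omega_a(X)=-\frac{\sgn(a)}{\sqrt\pi}\,e^{\pi X^2}\,\Gamma\big(\tfrac12,\pi X^2\big),\qquad
\omega_a'(X)=\sqrt\pi\,|X|\,e^{\pi X^2}\,\Gamma\big(-\tfrac12,\pi X^2\big).
\]
So the term indexed by $a$ is a constant multiple of $\Gamma(\frac32-n,4\pi Ma^2v)\,q^{-Ma^2}$. The term $a=0$, if present, vanishes for $n=1$ and is a multiple of $v^{-1/2}$ for $n=2$.

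(2) The operator $R_{n-\frac12}$ commutes with multiplication by $e(-Ma^2\bar\tau)$, and $2i\partial_\tau$ acts on functions of $v$ as $\partial_v$. We have
\[
\Big(\partial_v+\frac{n-\frac12}{v}\Big)\Big(v^{-\frac{n-1}2}\omega_a^{(n-1)}(X)\Big)
=\frac{v^{-\frac{n+1}2}}2\Big(n\,\omega_a^{(n-1)}(X)+X\omega_a^{(n)}(X)\Big)
=\frac{v^{-\frac{n+1}2}}{4\pi}\,\omega_a^{(n+1)}(X),
\]
where the last step is \eqref{eq:ode} differentiated $n$ times. Passing from $n$ to $n+2$ multiplies the constant in \eqref{eq:rho} by $M/(4\pi^2)$, and the claim follows.
\end{proof}

\section{The completion as an integral over the torus}\label{sec:integral}

In this section $\phi$ is any meromorphic Jacobi form of weight $k$ with poles of order at most $N$. We write $h:=(h_\ell)_\ell$ and $\widehat h:=(\widehat h_\ell)_\ell$.

\subsection{Evaluation of the integral}

\begin{proposition}\label{pro:eval}
The principal value \eqref{eq:hat} exists, and
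\begin{equation}\label{eq:eval}
\widehat h=h+\sum_{s\in\bS_0}\sum_{n=1}^N\frac{D_n^{(s)}}{(n-1)!}\,\rho_n^{(s)}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau$ and $\ell$. Let $I_\sigma$ be the right-hand side of \eqref{eq:hat} with discs of small radius $\sigma$ removed about all $z_s$, $s\in\bS$.

\emph{Unfolding.} Put $\langle f,g\rangle:=f\,\bar g\,e^{-4\pi My^2/v}$. Completing the square gives
\[
\langle f|t,g|t\rangle(z)=\langle f,g\rangle(z+z_t)\qquad(t\in\R^2)
\]
in index $M$. In particular $\langle\phi,\theta_{M,\ell}\rangle$ and $\langle\phi_\ell,\phi_\ell\rangle$ are doubly periodic. For $t=(\frac r{2M},0)$ with $r\equiv\ell\bmod 2M$ we have $\phi=\phi_\ell|t$ and $q^{r^2/4M}\zeta^r=1|t$. Hence
\[
\langle\phi,\theta_{M,\ell}\rangle(z)=\sum_{r\equiv\ell\bmod 2M}\langle\phi_\ell,1\rangle\Big(z+\frac{r\tau}{2M}\Big),
\qquad\text{and so}\qquad
I_\sigma=\sqrt{\frac{4M}v}\int_{Z_\sigma}\phi_\ell(z)\,e^{-\frac{4\pi My^2}v}\,dx\,dy.
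\]
Here $Z_\sigma$ is the cylinder $\C/\Z$ without the discs of radius $\sigma$ about the points $a\tau+\beta$, where $s=(\alpha,\beta)\in\bS_0$ and $a$ is as in Section \ref{sec:rho}. The convergence is absolute, because the periodicity of $\langle\phi_\ell,\phi_\ell\rangle$ gives $\phi_\ell=O(e^{2\pi My^2/v})$ on $Z_\sigma$.

\emph{Stokes' theorem.} Let
\[
W_\pm(y):=\tfrac12\Big(\sgn(y\mp\delta v)-E\big(2y\sqrt{M/v}\big)\Big).
\]
This function jumps by $1$ at $y=\pm\delta v$, and elsewhere on $Z_\sigma$
\[
d\big(\phi_\ell\,W_\pm\,dz\big)=\sqrt{\frac{4M}v}\,\phi_\ell\,e^{-\frac{4\pi My^2}v}\,dx\wedge dy.
\]
We cut $Z_\sigma$ along $y=\pm\delta v$, apply Stokes' theorem to both halves, and average over the sign. The ends of the cylinder contribute nothing, since $W_\pm=O(e^{-4\pi My^2/v})$. The cuts contribute $h_\ell$, by \eqref{eq:h}. On the circle about $a\tau+\beta$, the average of $\sgn(y\mp\delta v)$ is $\sgn(a)$. Moreover $\phi_\ell=\phi|(\alpha-a,0)$, so \eqref{eq:rules} gives
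\[
\phi_\ell(a\tau+\beta+\epsilon)=\chi_a\,q^{-Ma^2}e(-2Ma\epsilon)\,(\phi|s)(\epsilon).
\]
Orienting the circles counterclockwise, we obtain
\begin{equation}\label{eq:stokes}
I_\sigma=h_\ell+\sum_{s\in\bS_0}\oint_{|\epsilon|=\sigma}(\phi|s)(\epsilon)\,G_s(\epsilon,\bar\epsilon)\,d\epsilon,
\end{equation}
where
\[
G_s(\epsilon,\epsilon'):=\frac12\sum_a\chi_a\Big(E\big((2av-i\epsilon+i\epsilon')\sqrt{M/v}\big)-\sgn(a)\Big)\,q^{-Ma^2}e(-2Ma\epsilon).
\]

\emph{The limit.} By \eqref{eq:omega}, the terms of $G_s$ are $O(e^{-2\pi Ma^2v+C|a|})$ on compact subsets of $\C^2$, so $G_s$ is entire. The integral of $\epsilon^j\bar\epsilon^{\,m}d\epsilon$ over $|\epsilon|=\sigma$ is $2\pi i\sigma^{2m}$ if $j=m-1$, and $0$ otherwise. As $\sigma\to0$, the integral in \eqref{eq:stokes} therefore tends to
\[
2\pi i\Res_{\epsilon=0}\,(\phi|s)(\epsilon)\,G_s(\epsilon,0).
\]
By the definition of $\omega_a$ and Taylor's formula,
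\[
e^{-\frac{\pi M\epsilon^2}v}G_s(\epsilon,0)=\frac12\sum_a\chi_a\,\omega_a\big((2av-i\epsilon)\sqrt{M/v}\big)\,e(-Ma^2\bar\tau)=\sum_{n\geq1}\rho_{n,\ell}^{(s)}\,\frac{(2\pi i\epsilon)^{n-1}}{(n-1)!}.
\]
Multiplying this by \eqref{eq:D} and taking the residue gives \eqref{eq:eval}.
\end{proof}

\begin{remark}\label{rem:same}
Zwegers' function $R_{M,\ell}$ (see \cite[Section 2]{BF}) is
\[
R_{M,\ell}(w)=\sum_{r\equiv\ell\bmod 2M}\Big(\sgn\big(r+\tfrac12\big)-E\Big(\big(r+\tfrac{2M\im w}v\big)\sqrt{\tfrac vM}\Big)\Big)q^{-\frac{r^2}{4M}}e(-rw).
\]
With $\xi^{(s)}_{M,\ell}$ and $F^{(s)}$ as in \cite{Ol}, the substitution $r=2M(a-\alpha)$ gives
\[
e^{-\frac{\pi M\epsilon^2}v}G_s(\epsilon,\bar\epsilon)=-\frac{\frac12R_{M,\ell}(z_s+\epsilon)-\xi^{(s)}_{M,\ell}(z_s+\epsilon)}{F^{(s)}(\epsilon)}.
\]
Thus \eqref{eq:eval} is the formula by which $\widehat h_\ell$ is defined in \cite[Section 5.2]{Ol}. We do not use this in the proof.
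\end{remark}

\subsection{Modularity}

\begin{proposition}\label{pro:mod}
The vector $\widehat h$ is modular of weight $k-\frac12$ on $\Gamma$ with multiplier $\overline U$, and it satisfies the growth condition.
\end{proposition}

\begin{proof}
Let $\gamma\in\SL_2(\Z)$. We compute $\widehat h(\gamma\tau)$ from \eqref{eq:hat} with the variable $z'=z/(c\tau+d)$. The map $z\mapsto z'$ identifies the tori for $\tau$ and $\gamma\tau$, and it preserves the measure $dx\,dy/v$. It sends discs to discs, so it respects principal values. With $y':=\im z'$ and $v':=\im(\gamma\tau)$ we have
\[
\sqrt{v'}=\frac{\sqrt v}{|c\tau+d|},\qquad e^{-\frac{4\pi My'^2}{v'}}\,\Big|e\Big(\frac{Mcz^2}{c\tau+d}\Big)\Big|^2=e^{-\frac{4\pi My^2}v}.
\]
Together with \eqref{eq:thetamod}, this gives
\[
\widehat h[\phi](\gamma\tau)=(c\tau+d)^{k-\frac12}\,\overline{U(\gamma)}\;\widehat h[\phi|\gamma](\tau).
\]
For $\gamma\in\Gamma$ this is the modularity. For arbitrary $\gamma$, formula \eqref{eq:eval} applied to $\phi|\gamma$ shows that the right-hand side is smooth and $O(e^{Cv})$.
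\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem \ref{thm:main} will follow from a more precise statement. For $s\in\bS_0$, $\nu\in\{1,2\}$ and $j\geq0$, put
\[
H_\nu^{(s)}:=\widehat h\big[\psi_\nu^{(s)}\big],\qquad H_{\nu+2j}^{(s)}:=\Big(\frac M\pi\Big)^jR_{\nu-\frac12}^j\,H_\nu^{(s)},
\]
where $\psi_\nu^{(s)}$ is the form from Lemma \ref{lem:psi}.

\begin{theorem}\label{thm:precise}
On a suitable congruence subgroup, and with multiplier $\overline U$, the following hold.
\begin{enumerate}
\item For $\nu\in\{1,2\}$, the vector $H_\nu^{(s)}$ is a harmonic weak Maass form of weight $\nu-\frac12$ with non-holomorphic part $\rho_\nu^{(s)}$.
\item There is an almost holomorphic modular form $g$ of weight $k-\frac12$ such that
\begin{equation}\label{eq:final}
\widehat h=g+\sum_{s\in\bS_0}\sum_{n=1}^N\frac{D_n^{(s)}}{(n-1)!}\,H_n^{(s)}.
\end{equation}
\end{enumerate}
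\end{theorem}

\begin{proof}
We work on the intersection of $\Gamma\cap\Gamma(L^2)$ with the finitely many groups given by Lemma \ref{lem:psi}.

(1) For the form $\psi_\nu^{(s)}$, the coefficient $D_\nu^{(s)}$ equals $1$ and all other coefficients in \eqref{eq:eval} vanish. Hence
\[
H_\nu^{(s)}=h\big[\psi_\nu^{(s)}\big]+\rho_\nu^{(s)}.
\]
The first summand is holomorphic, so the claim follows from Lemma \ref{lem:rho}(1) and Proposition \ref{pro:mod}.

(2) Define $g$ by \eqref{eq:final}. By Proposition \ref{pro:mod}, Lemma \ref{lem:D} and part (1), every other term of \eqref{eq:final} is modular of weight $k-\frac12$ with multiplier $\overline U$ and satisfies the growth condition. So the same is true of $g$. For $n=\nu+2j$, Lemma \ref{lem:rho}(2) gives
\[
P_n^{(s)}:=H_n^{(s)}-\rho_n^{(s)}=\Big(\frac M\pi\Big)^jR^j_{\nu-\frac12}\,h\big[\psi_\nu^{(s)}\big],
\]
which is a polynomial in $1/v$ with holomorphic coefficients. Comparing \eqref{eq:final} with \eqref{eq:eval}, we find
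\begin{equation}\label{eq:holo}
h=g+\sum_{s\in\bS_0}\sum_{n=1}^N\frac{D_n^{(s)}}{(n-1)!}\,P_n^{(s)}.
\end{equation}
Thus $g$ is such a polynomial too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{pro:mod}, $\widehat h$ is modular of weight $k-\frac12$ on all of $\Gamma$. Formula \eqref{eq:final} has the shape required in Definition \ref{def:almost}, and the highest power of the raising operator in it is $\lfloor\frac{N-1}2\rfloor$. Replacing $H_1^{(s)}$ and $H_2^{(s)}$ by their holomorphic parts turns each $H_n^{(s)}$ into $P_n^{(s)}$. By \eqref{eq:holo} the resulting sum is $h$, which contains no positive power of $1/v$. Hence $h$ is the holomorphic part of $\widehat h$.
\end{proof}

\end{document}
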